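\documentclass[preprint,aps]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\mean}[1]{\left\langle #1\right\rangle}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\title{Noise level estimation of time series using moment matrices:
how dimension and entropy set the accuracy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an estimator of the variance of Gaussian measurement noise in a
deterministic time series and prove that it converges at every noise level.
It needs no model of the dynamics, no stationarity and no mixing. Suppose that
the clean delay vectors of length $n$ can be covered by $A\eps^{-D}e^{nK}$ cubes
of size $\eps$, as is the case for any Lipschitz system on a bounded
finite-dimensional set. Then the mean error for $N$ data points is at most
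$\exp[-(1-o(1))\Gamma]$, where $\Gamma^2=D^{-1}\ln[1/(1-e^{-K})]\,\ln N$. The
estimator does not use $A$, $D$ or $K$. We also prove that for large $N$ no
estimator has a worst-case error below $\frac14\exp(-5\Gamma)$. The best possible
error thus decays faster than every power of $1/\ln N$ and more slowly than every
power of $1/N$, and its exponent is determined up to a universal factor. The
upper bound is stable under small dynamical noise. For uniformly distributed
measurement noise no such bound can hold.
\end{abstract}
\maketitle

\section{Introduction}

A measured time series is rarely free of noise, and the size of the noise decides
which scales of the record can be trusted when dimensions, entropies or Lyapunov
exponents are computed \cite{KS}. \emph{Measurement} noise is added to the output
and leaves the orbit unchanged, whereas \emph{dynamical} noise perturbs the orbit
itself. We study the model
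\begin{equation}\label{model}
y_t=x_t+\sigma z_t,\qquad t=1,\dots,N,
\end{equation}
where the $z_t$ are independent standard Gaussian variables and both the signal
$x_t$ and $\sigma$ are unknown. One cannot in general find $\sigma$ by first
recovering the signal: Lalley and Nobel showed that Gaussian noise cannot be
removed consistently from the orbits of many chaotic systems \cite{LN}.

Schreiber \cite{Schreiber} obtained $\sigma$ from the way in which weak noise
deforms the correlation integral. Diks \cite{Diks} treated stronger noise by
means of a Gaussian kernel. Later methods of this kind include \cite{JXL,RS}.

Urbanowicz and Ho{\l}yst \cite{UH} fitted a formula with five parameters to the
coarse grained correlation entropy. In their tests the method remained useful
even when noise dominated the record. Their derivation is approximate, as are
those of the other fitting methods. To our knowledge none of these estimators has
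been proved to converge at a fixed $\sigma>0$, and the accuracy attainable for an
unknown chaotic system has not been determined.

Rigorous results are available in neighboring statistical models. Deconvolution
with unknown noise variance has logarithmic rates \cite{Matias}. If the signal is
only assumed bounded, Kotekal \cite{Kotekal} found that the optimal error in
$\sigma^2$ is of order $\ln\ln N/\ln N$. If the signal takes a fixed number $k$
of values, the rate is $N^{-1/(2k)}$, by the work of Wu and Yang \cite{WY} and
its multivariate extension \cite{Bui}. For a signal of known law in
$\mathbb{R}^N$ with covering number $e^{\kappa}$, the optimal error is
$N^{-1/2}+\kappa/N$ up to logarithms \cite{Kad,Shen}. This does not tend to zero
for a chaotic signal, whose $\kappa$ is proportional to $N$.

Our method has its source in Lindsay's estimator for finite mixtures
\cite{Lindsay,WY}, which subtracts Gaussian variance from the empirical moments
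until their matrix ceases to be positive. The same device is used in adjusted
least squares fitting, where the clean data satisfy an exact polynomial equation
of given degree \cite{KMV,UM}. We apply it to delay vectors whose length grows
with $N$, and we assume neither finitely many values nor a polynomial equation.
The new steps are a bound on the error in terms of covering numbers, and a
construction of signals of prescribed dimension and entropy that imitate noise.

Let $R_N$ be the smallest worst-case mean absolute error in $\sigma^2$ for
signals of dimension $D$ and entropy $K$, in the sense of Sec.~\ref{sec:clean}.
Put
\begin{equation}\label{Gamma}
L=\ln N,\qquad \Lambda(K)=-\ln(1-e^{-K}),\qquad \Gamma=\sqrt{\Lambda(K)L/D}.
\end{equation}
Our main result, contained in Theorems~\ref{th:upper} and \ref{th:lower}, is that
as $N\to\infty$
\begin{equation}\label{main}
\tfrac14\,e^{-5\Gamma}\le R_N\le e^{-(1-o(1))\Gamma}.
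\end{equation}
The paper is theoretical and contains no numerical experiments.

\section{Dimension and entropy of a time series without noise}\label{sec:clean}

We choose units in which $|x_t|\le1$ and assume $0\le\sigma\le S$, where $S>0$ is
any fixed number. The signal is a fixed sequence. A random signal independent of
the $z_t$ is handled by conditioning on it.

Let $\cN_n(\eps)$ be the least number of balls of radius $\eps$ in the maximum
norm, called cubes below, that cover the delay vectors $(x_t,\dots,x_{t+n-1})$,
$1\le t\le N-n+1$. For $A\ge1$ and $D,K>0$ let $\mathcal{X}(A,D,K)$ be the set of
signals with
\begin{equation}\label{cover}
\cN_n(\eps)\le A\,\eps^{-D}e^{nK}\qquad(1\le n\le N,\quad 0<\eps\le1).
\end{equation}
This is a covering version of the scaling law $C^n(\eps)\sim\eps^{D_2}e^{-nK_2}$
for the correlation integral used in \cite{UH}. Here $D$ plays the part of a box
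dimension and $K$ that of a topological entropy. The quantity in
Eq.~(\ref{main}) is
\begin{equation}
R_N=\inf_{\tilde s}\ \sup_{x\in\mathcal{X}(A,D,K),\ \sigma\le S}
\E\,|\tilde s(y_1,\dots,y_N)-\sigma^2|,
\end{equation}
where the infimum is over all estimators.

Condition (\ref{cover}) holds for every orbit of a Lipschitz system. Let
$x_t=\varphi(u_t)$ and $u_{t+1}=f(u_t)$, where $f$ and $\varphi$ have Lipschitz
constants $b>1$ and $1$. Suppose that the state space is covered by $A\eps^{-D}$
balls of radius $\eps$ for all $\eps\le1$. The states in a ball of radius
$\eps b^{1-n}$ give delay vectors in a single cube, so (\ref{cover}) holds with
$K=D\ln b$. A larger Lipschitz constant of $\varphi$ changes only $A$. This
covers, on bounded invariant sets, the H\'enon and Ikeda maps and the sampled
Lorenz, R\"ossler, Duffing and Chua flows considered in \cite{UH}.

Bounded dynamical noise preserves (\ref{cover}) above its own scale. Let
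$u_{t+1}=f(u_t)+w_t$ remain in $[-1,1]^d$, with $\|w_t\|_\infty\le\rho$ and with
the same Lipschitz constants in the maximum norm. For $\rho\le\eps\le1$ divide
the state space into at most $(2/\eps)^d$ cells of side $2\eps$. The successors
of the points in one cell form a set of diameter at most $2(b+1)\eps$, which
meets at most $(b+3)^d$ cells. Delay vectors with the same sequence of cells lie
in one cube. Hence (\ref{cover}) holds for $\eps\ge\rho$ with $A=2^d$, $D=d$ and
$K=d\ln(b+3)$.

We shall compare $\cN_n(\eps)$ with $\binom{n+k}{k}$, the dimension of the space
of polynomials of degree at most $k$ in $n$ variables. The function $\Lambda$
arises from this comparison.

\begin{lemma}\label{lem:count}
For all $K>0$ and all integers $n,k\ge0$,
\begin{equation}\label{binom}
\binom{n+k}{k}\le e^{nK+k\Lambda(K)}.
\end{equation}
If $n=\lfloor k/(e^K-1)\rfloor$, then also
$\binom{n+k}{k}\ge e^{nK+k\Lambda(K)}/(n+k+1)$.
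\end{lemma}

\begin{proof}
The number $\binom{n+k}{k}e^{-nK-k\Lambda(K)}$ is the probability of $k$
successes in $n+k$ trials with success probability $p=1-e^{-K}$, so it is at most
$1$. For the stated $n$ we have $n+k=\lfloor k/p\rfloor$, and therefore
$\lfloor(n+k+1)p\rfloor=k$. Thus $k$ is a most probable one among the $n+k+1$
outcomes.
\end{proof}

\section{Influence of noise on the moment matrix}\label{sec:noise}

Fix an integer $m\ge\max(2,S^2)$ with $2m\le N$, and a tolerance $\tau>0$. Let
$X_t$ and $Y_t$ be the clean and the noisy delay vectors of length $m$, where
$t=1,\dots,T$ and $T=N-m+1$. For a polynomial $P(v)$ on $\mathbb{R}^m$ the series
$e^{s\Delta/2}P$ is finite, where $\Delta$ is the Laplacian. It equals
$\E P(v+\sqrt s\,G)$ with $G$ a standard Gaussian vector. This remains true for
$s<0$, with an imaginary square root. Define
\begin{equation}
\mean{P}=\frac1T\sum_tP(X_t),\qquad
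\mean{P}_s=\frac1T\sum_t\big(e^{-s\Delta/2}P\big)(Y_t).
\end{equation}
The second average is computed from the data, and $\E\mean{P}_{\sigma^2}=\mean P$.
Let $M(s)$ be the matrix with entries $\mean{v^{\alpha+\beta}}_s$, indexed by
multi-indices with $|\alpha|,|\beta|\le m$. The estimator of $\sigma^2$ is
\begin{equation}\label{est}
\hat s=\max\{s\in[0,m]:\ M(s)+\tau I\ \text{is positive semidefinite}\}.
\end{equation}
The set in (\ref{est}) is closed, and it contains $0$ because $M(0)$ is a Gram
matrix.

Write $\|P\|$ for the Euclidean norm of the vector of coefficients of $P$. The
letter $W$ denotes a factor of the form $\exp(Cm\ln m)$, where $C$ depends only
on $S$ and may increase from line to line. There are at most $4^m$ monomials of
degree at most $m$. In the $\ell^1$ norm of their coefficients, the operators
$\partial_j$, $\Delta$ and translation by a point of $[-1,1]^m$ have norms at
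most $m$, $m^2$ and $2^m$. It follows that for $\deg P\le m$, $|\alpha|\le m$,
$0\le h\le m$ and $a\in[-1,1]^m$,
\begin{equation}\label{norms}
\|\partial^\alpha P\|,\quad\|e^{h\Delta/2}P\|,\quad\|P(a+\cdot)\|\ \le\ W\|P\|.
\end{equation}

\begin{lemma}\label{lem:conc}
There is an event $\Omega$ of probability at least $1-W/(N\tau^2)$ on which
$\hat s\ge\sigma^2$ and
\begin{equation}\label{conc}
\big|\mean{P^2}_{\sigma^2}-\mean{P^2}\big|\le\tau\|P\|^2
\quad\text{whenever }\deg P\le m.
\end{equation}
\end{lemma}

\begin{proof}
For $|\gamma|\le2m$, the $t$th term of $\mean{v^\gamma}_{\sigma^2}$ is
$\E_G(Y_t+i\sigma G)^\gamma$, and its mean is $X_t^\gamma$. By the inequalities
of Jensen and H\"older its second moment is at most
\[
\E(1+\sigma|z_1|+\sigma|G_1|)^{4m}\le(1+4S\sqrt m)^{4m}\le W.
\]
Terms with $|t-t'|\ge m$ are independent, so each entry of $M(\sigma^2)$ has
variance at most $W/N$. There are at most $16^m$ entries. By Markov's inequality,
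the Frobenius norm of $M(\sigma^2)-\E M(\sigma^2)$ exceeds $\tau$ with
probability at most $W/(N\tau^2)$. Let $\Omega$ be the complementary event. On it
(\ref{conc}) holds. Since $\mean{P^2}\ge0$, the value $\sigma^2$ belongs to the
set in (\ref{est}).
\end{proof}

It remains to bound the overshoot $h=\hat s-\sigma^2$. A Gaussian measure of
variance $h$ satisfies the classical Bernstein--Markov inequality
$h\,\E|\nabla Q|^2\le k\,\E Q^2$ for polynomials of degree $k$. We show that an
overshoot $h$ forces the clean delay vectors to satisfy nearly the same
inequality. Put
\begin{equation}
a_j(Q)=\sum_{|\beta|=j}\frac{\mean{(\partial^\beta Q)^2}}{\beta!}.
\end{equation}

\begin{lemma}\label{lem:bern}
On $\Omega$, for $\deg Q\le k\le m$ and $0\le j\le k$,
\begin{equation}\label{bern}
h^j a_j(Q)\le\binom kj a_0(Q)+W\tau\|Q\|^2.
\end{equation}
\end{lemma}

\begin{proof}
On a product of two factors the Laplacian acts as
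$\Delta_1+\Delta_2+2\nabla_1\cdot\nabla_2$, where the index shows which factor is
differentiated. These three operators commute, so
\begin{equation}\label{wick}
e^{h\Delta/2}(P^2)=\sum_\alpha\frac{h^{|\alpha|}}{\alpha!}
\big(\partial^\alpha e^{h\Delta/2}P\big)^2.
\end{equation}
Let $R=e^{h\Delta/2}Q$ and
$B_\gamma=(h^{|\gamma|}/\gamma!)\mean{(\partial^\gamma R)^2}_{\hat s}$ for
$|\gamma|\le k$. By (\ref{est}) and (\ref{norms}), $B_\gamma\ge-W\tau\|Q\|^2$.

Define $\hat a_j$ like $a_j(Q)$, but with the average $\mean{\cdot}_{\sigma^2}$.
We have $\mean{P}_{\sigma^2}=\mean{e^{h\Delta/2}P}_{\hat s}$ for every $P$.
Applying (\ref{wick}) to $P=\partial^\beta Q$ and using Vandermonde's identity,
we get
\begin{equation}
h^j\hat a_j=\sum_{|\beta|=j}\sum_\alpha
\frac{(\alpha+\beta)!}{\alpha!\,\beta!}\,B_{\alpha+\beta}
=\sum_{|\gamma|\le k}\binom{|\gamma|}{j}B_\gamma.
\end{equation}
Consequently
\begin{equation}
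\binom kj\hat a_0-h^j\hat a_j
=\sum_{|\gamma|\le k}\left[\binom kj-\binom{|\gamma|}j\right]B_\gamma
\ge-W\tau\|Q\|^2,
\end{equation}
since each bracket lies between $0$ and $2^m$. By (\ref{conc}) and (\ref{norms}),
$|\hat a_j-a_j(Q)|\le W\tau\|Q\|^2$. As $h\le m$, this proves (\ref{bern}).
\end{proof}

Inequality (\ref{bern}) prevents a polynomial from having a zero close to every
delay vector. Such a polynomial exists as soon as the covering number is small.

\begin{theorem}\label{th:oracle}
There is $W=\exp(Cm\ln m)$, with $C$ depending only on $S$, for which the
following holds if $W\tau<1$. For every signal with $|x_t|\le1$ and every
$\sigma\le S$, with probability at least $1-W/(N\tau^2)$,
\begin{equation}\label{oracle}
0\le\hat s-\sigma^2\le\max\big\{9nk\eps^2,\ (W\tau)^{1/k}\big\}
\end{equation}
simultaneously for all $1\le n,k\le m$ and $\eps>0$ such that
$\cN_n(\eps)<\binom{n+k}{k}$.
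\end{theorem}

\begin{proof}
We work on $\Omega$ and may suppose that $h>9nk\eps^2$. There are fewer covering
cubes than monomials of degree at most $k$ in the first $n$ variables. Hence some
polynomial $Q$ in these variables, with $\deg Q\le k$ and $\|Q\|=1$, vanishes at
the centers of all the cubes. Every $X_t$ is then within Euclidean distance
$\sqrt n\,\eps$ of a zero $X_t+\zeta$ of $Q$. Taylor's formula, the
Cauchy--Schwarz inequality and the identity
$\sum_{|\beta|=j}\zeta^{2\beta}/\beta!=|\zeta|^{2j}/j!$ give
\begin{equation}
|Q(X_t)|\le\sum_{j=1}^k(n\eps^2)^{j/2}
\Big[\sum_{|\beta|=j}\frac{(\partial^\beta Q(X_t))^2}{\beta!}\Big]^{1/2}.
\end{equation}
Write $a_j=a_j(Q)$, and let $\omega=W\tau$ be the error term in (\ref{bern}).
Then $a_j\le(k/h)^j(a_0+\omega)$. Taking the root mean square over $t$, we obtain
from Minkowski's inequality
\begin{equation}
\sqrt{a_0}\le\sum_{j=1}^k(n\eps^2)^{j/2}\sqrt{a_j}
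\le\sqrt{a_0+\omega}\,\sum_{j\ge1}3^{-j}=\tfrac12\sqrt{a_0+\omega}.
\end{equation}
Thus $a_0\le\omega/3$, and (\ref{bern}) yields $h^ja_j\le(2^k+1)\omega$ for all
$j\le k$. On the other hand, the coefficients of $Q(X_t+\cdot)$ are
$\partial^\beta Q(X_t)/\beta!$. Using (\ref{norms}) for the translation by
$-X_t$, we find
\begin{equation}
\sum_{j=0}^ka_j\ge\frac1T\sum_t\|Q(X_t+\cdot)\|^2\ge\frac1W.
\end{equation}
Together these bounds give $\min(h,1)^k\le W\tau$. Since $W\tau<1$, it follows
that $h\le(W\tau)^{1/k}$.
\end{proof}

\section{Noise level estimation: accuracy and examples}\label{sec:rate}

The parameters $n$, $k$ and $\eps$ occur in the bound (\ref{oracle}) but not in
the estimator. We can therefore use one default setting for all systems:
\begin{equation}\label{default}
m=\lfloor L^{2/3}\rfloor,\qquad\tau=N^{-1/2}\exp(L^{3/4}).
\end{equation}
Since $m\ln m=o(L^{3/4})$, we have $W\tau=N^{-1/2+o(1)}$, and for large $N$ the
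bound (\ref{oracle}) fails with probability at most $\exp(-L^{3/4})$.

The data enter through at most $8^m=N^{o(1)}$ averages of monomials, which cost
$N^{1+o(1)}$ operations. The value $\hat s$ is either $m$ or a root of
$\det[M(s)+\tau I]$, a polynomial eigenvalue problem of size $N^{o(1)}$.

\begin{theorem}\label{th:upper}
Fix $A$, $D$, $K$ and $S$, and use the setting (\ref{default}). Uniformly in
$x\in\mathcal{X}(A,D,K)$ and $\sigma\le S$,
\begin{equation}\label{upper}
\E|\hat s-\sigma^2|\le e^{-(1-o(1))\Gamma}.
\end{equation}
If (\ref{cover}) is assumed only for $\rho\le\eps\le1$, where $0<\rho\le1/2$, the
same bound holds after adding $C'\rho^2\ln^2(1/\rho)$ to the right side. The
constant $C'$ depends only on $A$, $D$ and $K$.
\end{theorem}

\begin{proof}
Write $\Lambda=\Lambda(K)$. For integers $k\ge e^K-1$ put
\begin{equation}
n_k=\lfloor k/(e^K-1)\rfloor,\qquad
\eps_k=\big[2A(n_k+k+1)e^{-k\Lambda}\big]^{1/D}.
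\end{equation}
By Lemma~\ref{lem:count}, $A\eps_k^{-D}e^{n_kK}<\binom{n_k+k}{k}$. Take
$k_*=\lfloor\frac12\sqrt{DL/\Lambda}\rfloor$. For large $N$ we have
$k_*,n_{k_*}\le m$ and $\eps_{k_*}\le1$, so Theorem~\ref{th:oracle} applies to
the triple $(n_{k_*},k_*,\eps_{k_*})$. The two terms of (\ref{oracle}) become
\begin{align}
9n_{k_*}k_*\eps_{k_*}^2&=\exp[-2k_*\Lambda/D+O(\ln L)]=e^{-(1+o(1))\Gamma},\\
(W\tau)^{1/k_*}&=\exp[-(1-o(1))L/(2k_*)]=e^{-(1-o(1))\Gamma}.
\end{align}
On the exceptional event the error is at most $m$. Its contribution to the mean
is at most $m\exp(-L^{3/4})=o(e^{-\Gamma})$, and (\ref{upper}) follows.

For the second claim the argument is unchanged if $\eps_{k_*}\ge\rho$. Otherwise
take the least $k\ge e^K-1$ with $\eps_k\le\rho$, and apply
Theorem~\ref{th:oracle} to $(n_k,k,\rho)$. Here $k$ and $n_k$ are
$O(\ln(1/\rho))$, which bounds the first term of (\ref{oracle}). The second term
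is at most $(W\tau)^{1/k_*}$ because $k\le k_*$.
\end{proof}

The rate comes from a balance. Each additional degree improves the resolution
$\eps$ by about a factor $e^{\Lambda/D}$, while the sampling error grows as
$N^{-1/(2k)}$.

By Sec.~\ref{sec:clean}, Eq.~(\ref{upper}) applies to all the systems listed
there, for every bounded orbit and every ratio of noise to signal. When
dynamical noise of amplitude $\rho$ is also present, $\hat s$ estimates the
measurement part with an additional error $O(\rho^2\ln^2(1/\rho))$.

The estimator remains consistent when (\ref{cover}) fails. Any bounded signal has
$\cN_1(1/m)\le m<\binom{1+m}{m}$. Taking $n=1$ and $k=m$ in (\ref{oracle}) gives
$0\le\hat s-\sigma^2\le9/m$ with probability tending to one.

\section{Deterministic signals that imitate noise}\label{sec:lower}

At finite resolution chaos can look like noise \cite{Cencini}. To make this
quantitative we construct a weak signal that has the low moments of white noise
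and few distinct patterns. Matching Gaussian moments by quadrature is the usual
route to lower bounds for an unknown variance \cite{WY,Kotekal}. We also use
Carath\'eodory's reduction of cubature formulas, as in \cite{Tch,LL}. Here the
reductions are nested, so that the number of patterns is controlled for every
window length at once.

\begin{lemma}\label{lem:cub}
For each integer $q\ge1$ there are probability measures $\pi_p$, $p\ge0$, with
finite supports $\Sigma_p\subset[-2\sqrt q,2\sqrt q]^{2^p}$, such that $\pi_p$
has the moments of a standard Gaussian vector up to total degree $q$, and
\begin{equation}
|\Sigma_p|\le\binom{2^p+q}{q},\qquad\Sigma_{p+1}\subset\Sigma_p\times\Sigma_p.
\end{equation}
\end{lemma}

\begin{proof}
Let $\pi_0$ be the Gauss--Hermite rule with $q+1$ nodes. The nodes are the
eigenvalues of the symmetric tridiagonal matrix with zero diagonal and
off-diagonal entries $\sqrt1,\dots,\sqrt q$, so they lie in
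$[-2\sqrt q,2\sqrt q]$. Given $\pi_p$, the product $\pi_p\otimes\pi_p$ has the
required moments. Its vector of nonconstant moments is a convex combination of
points in a space of dimension $\binom{2^{p+1}+q}{q}-1$. By Carath\'eodory's
theorem, $\binom{2^{p+1}+q}{q}$ of these points suffice. Their new weights define
$\pi_{p+1}$.
\end{proof}

We call the elements of $\Sigma_p$ words, and write $\ell=2^p$ for their length.

\begin{lemma}\label{lem:words}
Suppose that $\ell\ge2q\Lambda(K/2)/K$. For every $n$, at most
$\ell\,e^{nK+12q\Lambda(K)}$ different strings of length $n$ occur in
concatenations of words of $\Sigma_p$.
\end{lemma}

\begin{proof}
We first show that for every $i$ and $1\le j\le2^i$, the words of $\Sigma_i$ have
at most $e^{jK+6q\Lambda(K)}$ different prefixes of length $j$. The same argument
applies to suffixes.

Let $K\le3.4$. A prefix of length $j$ is a prefix of a word of $\Sigma_{i'}$ with
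$j\le2^{i'}<2j$. By (\ref{binom}) with $K/2$ in place of $K$, there are at most
$e^{jK+q\Lambda(K/2)}$ such words. Separating odd and even terms in
$\Lambda(K/2)=\sum_{a\ge1}e^{-aK/2}/a$ gives
\[
\Lambda(K/2)\le(e^{K/2}+\tfrac12)\Lambda(K)\le6\Lambda(K).
\]

Let $K>3.4$. The prefix is a concatenation of one word from each $\Sigma_{i'}$
for which $2^{i'}$ occurs in the binary expansion of $j$. We use
$\ln\binom{a+q}{a}\le a[1+\ln(1+q/a)]$ and the nonincreasing function
$F(a)=\max\{\ln(1+q/a)-K+1,0\}$. They give
\begin{equation}
\ln|\Sigma_{i'}|-2^{i'}K\le2^{i'}F(2^{i'})\le2\int_{2^{i'-1}}^{2^{i'}}F(a)\,da.
\end{equation}
The intervals of integration do not overlap, and direct integration gives
$\int_0^\infty F=q\Lambda(K-1)$. So there are at most $e^{jK+2q\Lambda(K-1)}$
prefixes. Finally, $e^{-K}\le\Lambda(K)\le e^{-K}/(1-e^{-K})$ implies
\[
2\Lambda(K-1)\le\frac{2e}{1-e^{-2.4}}\,\Lambda(K)\le6\Lambda(K).
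\]

Now fix the starting position of the string modulo $\ell$. If the string crosses
a boundary between words, it consists of a suffix, some complete words and a
prefix. Each complete word has at most $e^{\ell K/2+q\Lambda(K/2)}\le e^{\ell K}$
values. If the string lies within one word and $n>1$, take the smallest dyadic
block containing it. The string is then a suffix of the left half followed by a
prefix of the right half, and both halves are words of some $\Sigma_i$. If $n=1$
it is a word of $\Sigma_0$. In each case there are at most $e^{nK+12q\Lambda(K)}$
possibilities. Summing over the $\ell$ starting positions completes the proof.
\end{proof}

Let $\xi_1,\dots,\xi_N$ be the first $N$ letters in a concatenation of independent
words with law $\pi_p$. We compare two models:
\begin{equation}\label{two}
y_t=\delta\xi_t+\sigma z_t\qquad\text{and}\qquad y_t=\sqrt{\sigma^2+\delta^2}\,z_t.
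\end{equation}

\begin{lemma}\label{lem:tv}
Fix $\sigma,c>0$. Let $\delta=e^{-c\sqrt L}$, $q=\lceil0.505\sqrt L/c\rceil$ and
$\ell=O(q)$. The total variation distance between the two laws in (\ref{two})
tends to zero as $N\to\infty$. For large $N$, every estimator of the noise
variance has mean absolute error at least $\delta^2/4$, either in the second
model or for some fixed realization of $\xi$ in the first.
\end{lemma}

\begin{proof}
Let $g_1$ and $g_2$ be the densities of one block of length $\ell$ in the two
models, and let $g$ be the density of $\sigma G$ on $\mathbb{R}^\ell$. Put
$\vartheta=\delta^2/\sigma^2$, and let $\nu$ be $\pi_p$ minus the standard
Gaussian law. Then $g_1-g_2=\int g(\cdot-\delta v)\,d\nu(v)$ and
$g_2\ge(1+\vartheta)^{-\ell/2}g$. Moreover,
\[
\int\frac{g(y-\delta v)\,g(y-\delta v')}{g(y)}\,dy=e^{\vartheta\,v\cdot v'}.
\]
For $\vartheta<1$ we may expand the exponential and integrate term by term. The
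moments of $\nu$ vanish up to degree $q$, so
\begin{equation}
\chi^2:=\int\frac{(g_1-g_2)^2}{g_2}\le(1+\vartheta)^{\ell/2}
\sum_{j>q}\frac{\vartheta^j}{j!}\Big|\int v^{\otimes j}\,d\nu\Big|^2,
\end{equation}
with the Euclidean norm on tensors. For $j>q$ the bound on the support gives
\[
\frac1{j!}\Big|\int v^{\otimes j}\,d\pi_p\Big|^2\le\frac{(4q\ell)^j}{j!}\le(4e\ell)^j.
\]
For independent standard Gaussian vectors $G$ and $G'$ we have
$\E e^{G\cdot G'/2}=(4/3)^{\ell/2}$, and all terms in the expansion of this mean
are nonnegative. Hence
\[
\frac1{j!}\,|\E G^{\otimes j}|^2=\frac{\E(G\cdot G')^j}{j!}\le2^j(4/3)^{\ell/2}.
\]
For large $N$ we have $4e\ell\vartheta\le1/2$, and therefore
\begin{equation}
\chi^2\le8\big[\tfrac43(1+\vartheta)\big]^{\ell/2}(4e\ell\vartheta)^{q+1}
\le\exp\big[-1.01L+O(\sqrt L\ln L)\big].
\end{equation}
The record is a part of at most $N$ independent blocks. Its total variation
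distance $V$ is thus at most $\frac12[(1+\chi^2)^N-1]^{1/2}$, which tends to zero.

The two noise variances differ by $\delta^2$. Integrating the triangle inequality
against the minimum of the two densities of the record shows that the two mean
errors sum to at least $\delta^2(1-V)\ge\delta^2/2$. This is Le Cam's two-point
argument. In the first model the mean error is an average over $\xi$, so some
realization has at least that error.
\end{proof}

\begin{theorem}\label{th:lower}
For all $A\ge1$ and $D,K,S>0$ we have $R_N\ge\frac14e^{-5\Gamma}$ for all
sufficiently large $N$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:tv} with $\sigma=S/2$ and $c=\frac52\sqrt{\Lambda(K)/D}$, so
that $\delta^2=e^{-5\Gamma}$. Let $\ell$ be the least power of two allowed by
Lemma~\ref{lem:words}. The zero signal belongs to $\mathcal{X}(A,D,K)$, and we
must check that every realization of $\delta\xi$ does too.

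Its entries are bounded by $2\delta\sqrt q<1$, so one cube suffices for
$\eps\ge2\delta\sqrt q$. For smaller $\eps$ we use one cube for each string. Since
$12q\Lambda(K)=2.424\,D\Gamma+O(1)$ and $D\ln(1/\delta)=2.5\,D\Gamma$,
Lemma~\ref{lem:words} gives for large $N$
\begin{equation}
\cN_n(\eps)\le\ell\,e^{12q\Lambda(K)}e^{nK}\le(2\delta\sqrt q)^{-D}e^{nK}
\le\eps^{-D}e^{nK}.
\end{equation}
This is (\ref{cover}).
\end{proof}

The proof works near any fixed $\sigma>0$. Adding one and the same sequence to
both models in (\ref{two}) does not change their distance, so the obstruction
persists when the imitating component is added to a strong signal. It also occurs
in a smooth system that is completely known to the observer.

\begin{theorem}\label{th:smooth}
Let $f(\theta)=4\theta\bmod1$ on the circle, and fix an integer $r\ge1$ and
$S>0$. For every large $N$ there is a smooth observable $\varphi$, with
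$\|\varphi\|_{C^r}\le1$, that has the following property for the signals
$x_t=\varphi(f^{t-1}\theta)$. Every estimator of $\sigma^2$, even one that uses
$f$ and $\varphi$, has mean absolute error at least
$\frac14\exp(-10\sqrt{r\ln N})$ for some $\theta$ and some $\sigma\le S$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:tv} with $\sigma=S/2$, $c=5\sqrt r$ and $8q\le\ell<16q$. By
(\ref{binom}) with $K=\ln(3/2)$,
\[
|\Sigma_p|\le(3/2)^\ell\,3^{\ell/8}\le2^{\ell-1}.
\]
We can thus give the words distinct labels of $\ell-1$ binary digits. To a
sequence of words we assign a point $\theta$ whose base-4 expansion consists of
blocks of length $\ell$. Each block is the digit $2$ followed by a label. Block
$j+1$ carries the label of word $j$, and the label in the first block is
arbitrary.

The first $2\ell$ digits of $f^{t-1}\theta$ show the position of $t$ in its block
and contain the whole of the next block. They therefore determine $\xi_t$, by a
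rule that is the same for all sequences of words. Points whose digits lie in
$\{0,1,2\}$ and whose first $2\ell$ digits are given lie in an arc of length
$\frac23\,4^{-2\ell}$. Different arcs are at least $\frac13\,4^{-2\ell}$ apart.
A sum of rescaled bump functions with disjoint supports then gives a smooth
$\varphi$ that equals $\delta\xi_t$ on the arcs that occur and vanishes on the
others. It satisfies
\begin{equation}
\|\varphi\|_{C^r}\le C_r\,\delta\sqrt q\;4^{2\ell r}
\le\exp\big[(4.5-5)\sqrt{rL}+O(\ln L)\big]\le1
\end{equation}
for large $N$. Every arc that occurs has a $2$ among its given digits, so
$\varphi(0)=0$. The fixed point $\theta=0$ produces the second model in
(\ref{two}), and the points constructed above produce the first.
\end{proof}

Some restriction on the noise distribution is necessary. Numerical success with
uniform noise was reported in \cite{UH}, but it cannot hold for all signals. A
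uniform variable on $[-1,1]$ is the sum of a random sign times $1/2$ and an
independent uniform variable on $[-1/2,1/2]$. Every sequence with values $\pm1/2$
satisfies (\ref{cover}) when $K\ge\ln2$. For such $K$, the noise variances $1/3$
and $1/12$ are thus compatible with exactly the same law of the data. Every
estimator then has a worst-case error of at least $1/8$, however long the record.

\section{Conclusions}

The level of Gaussian measurement noise can be estimated from a single orbit of an
unknown finite-dimensional Lipschitz system, however strong the noise is. One
estimator with a default setting serves all dimensions and entropies. By
Eq.~(\ref{main}), the record length that is necessary and sufficient for an error
$\delta^2$ satisfies, as $\delta\to0$ and up to universal constants,
\begin{equation}
\ln N\asymp\frac{D}{-\ln(1-e^{-K})}\,\ln^2\frac1\delta.
\end{equation}
Determinism therefore gives a large gain over the rate $\ln\ln N/\ln N$ for
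arbitrary bounded signals, but it does not give a power law.

We have not found the exact constant in the exponent of (\ref{main}), only that it
lies between $1$ and $5$. The lower bounds concern the worst case: the orbits in
Theorem~\ref{th:smooth} are not typical for Lebesgue measure, and particular
systems may allow faster rates. The setting (\ref{default}) was chosen for the
asymptotic proof and is far too conservative for records of ordinary length. We
make no claim that it outperforms fitting methods on such records.

\end{document}
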